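\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Flag $f$-vectors of Simplicial Posets that are Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $h$-vectors of simplicial poset balls were determined by S. Kolins through dimension six and by S. Murai in general. We extend this classification to the flag $h$-vectors of balls with colored vertices. A matching condition characterizes these vectors through dimension six whenever each color occurs an odd number of times in a facet, and in particular for completely balanced balls. The condition is no longer sufficient in dimension seven, and recognition in unbounded dimension is NP-hard. In every dimension we characterize the flag $h$-vectors of type $(d-1,1)$, which contain the uncolored case, and we find all linear inequalities for every type.
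\end{abstract}

\section{Introduction}

A finite poset $P$ with a least element is \emph{simplicial} if all its lower intervals are Boolean. It is then the face poset of a regular CW-complex whose cells are simplices \cite{Bjorner}, and we do not distinguish between the two. We call $P$ a \emph{ball} if this complex is homeomorphic to one.

Let $a=(a_1,\ldots,a_m)$ be a vector of positive integers with sum $|a|=d\geq2$. A $(d-1)$-ball has \emph{type} $a$ if its vertices are colored so that every facet has $a_i$ vertices of color $i$ \cite{Stanley79}. Balls of type $(1,\ldots,1)$ are \emph{completely balanced}. For $0\leq b\leq a$, in the componentwise order, let $f_b$ count the faces with $b_i$ vertices of each color $i$. The \emph{flag $h$-vector} is defined by
\[ \sum_b h_bt^b=\sum_b f_b\prod_i t_i^{b_i}(1-t_i)^{a_i-b_i}. \]
For $a=(d)$ it is the usual $h$-vector. The $h_b$ are non-negative, so we can record them as the multiset $H(P)$ containing $h_b$ copies of $b$. The size $N$ of $H(P)$ is the number of facets. A \emph{candidate} is a finite multiset $H$ of integer vectors $0\leq b\leq a$ that contains $0$ once and does not contain $a$. Every $H(P)$ is a candidate. We write $H^+=H-\{0\}$.

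For one color much is known. Stanley \cite{Stanley91} and Masuda \cite{Masuda} found the $h$-vectors of spheres. Kolins \cite{Kolins} found those of balls of dimension at most six. Murai \cite{Murai} removed the bound on the dimension, giving a list of seven conditions. Our aim is to allow several colors.

Two members $b,c$ of a candidate form a \emph{pair} if $b+c\leq a$, and $a-b-c$ is then their \emph{remainder}. A \emph{pairing} is a partition into pairs. A member $s$ of $H^+$ is \emph{spare} if $H^+-\{s\}$ has a pairing. We say that $H$ satisfies the \emph{pairing condition} if either
\begin{itemize}
\item $N$ is odd and $H^+$ has a pairing, or
\item $N$ is even and $H$ has a pairing in which every pair $b,c$ satisfies $b+c\geq s$ for some spare member $s$.
\end{itemize}
Our main result, Theorem \ref{T:main}, says that this condition characterizes the multisets $H(P)$ when $d\leq7$ and all $a_i$ are odd. Its extreme cases in dimension six are $a=(7)$, treated by Kolins, and the completely balanced type. The bound on $d$ is sharp (Theorem \ref{T:hard}). Theorem \ref{T:p1} is a characterization for type $(p,1)$ and all $p$. It contains the one-color case, and so gives a new description of the set found by Kolins and Murai. Theorem \ref{T:cone} determines the linear inequalities for all types.

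Section \ref{S:back} collects background. In section \ref{S:form} we study a bilinear form on the face ring, and in section \ref{S:nec} we derive necessary conditions from its Gram matrix. Section \ref{S:con} contains the constructions. The characterizations are assembled in section \ref{S:sum}.

\section{Notation and Background}\label{S:back}

\subsection{Pairs and Blocks}

Partition the set $[d]$ of \emph{labels} into color classes of sizes $a_1,\ldots,a_m$. A \emph{lift} of $b$ is a subset with $b_i$ labels of color $i$. A pair and its remainder lift to a partition $(A,B,R)$ of $[d]$. For completely balanced balls we identify vectors with their lifts.

A vector $s$ \emph{serves} the pair $b,c$ with remainder $r$ if one of $b+s$, $c+s$, $r+s$ is at most $a$. Suppose that $d\leq7$ and all $a_i$ are odd. Call $s$ \emph{universal} if $|s|\leq2$ or $2s\leq a$. A universal vector serves every pair. In the first case its lift cannot meet all of $A,B,R$. In the second case $s$ has at most two non-zero coordinates, and each of them obstructs at most one of the three inequalities.

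In type $(p,1)$ we call $(i,0)$ \emph{white} and $(i,1)$ \emph{black}, and abbreviate both to $i$. A multiset of non-negative integers is a \emph{block with threshold $s$} if it can be split into a \emph{core} and pairs with sums in $[s,p]$, where the core is one of the following:
\begin{enumerate}
\item[(i)] $\{0\}$, with $s=0$;
\item[(ii)] $\{0,s\}$, with $1\leq s\leq p$;
\item[(iii)] $\{0,1,\ldots,k-1,c_0,\ldots,c_{p-k}\}$, with $p$ even, $p/2<c_j\leq k\leq p$ and $s=\min_j c_j$.
\end{enumerate}

\subsection{The Face Ring}

Let $P$ be a ball of type $a$. Each ridge (face of codimension one) lies in one or two facets. The facets containing a given face are connected through ridges containing that face.

The face ring $A_P$ over a field $\mathbf k$ is Cohen-Macaulay \cite{Stanley91}. It can be described as the ring of families of polynomials $\phi|_F\in\mathbf k[x_v:v\in F]$, one for each facet, that agree on common faces \cite[Section 3.5]{BP}. By the connectivity just mentioned, agreement on common ridges suffices. The generator $x_\sigma$ equals $\prod_{v\in\sigma}x_v$ on facets containing the face $\sigma$, and is zero on the others. The colors give a $\Z^m$-grading with Hilbert series $\sum h_bt^b/\prod(1-t_i)^{a_i}$.

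\subsection{Matrices and Matchings}

We use three elementary facts.
\begin{enumerate}
\item[(M1)] A minor of an invertible matrix is non-zero if and only if the complementary minor of the inverse is non-zero (Jacobi).
\item[(M2)] If $M$ is a non-singular symmetric matrix in characteristic two, there is an involution $\pi$ with all $M_{i\pi(i)}\neq0$. Indeed, the other terms of the determinant cancel.
\item[(M3)] Suppose two lists of integers can be matched with all sums at most $p$, and can also be matched with all sums at least $t$. Then the order-reversing matching has all sums in $[t,p]$.
\end{enumerate}
We write $M_Y$ for the principal submatrix of $M$ on an index set $Y$.

\section{A Bilinear Form on the Face Ring}\label{S:form}

The map $\eps$ below is Masuda's index map \cite{Masuda}; see also \cite{MR}. For a ball it has poles. As in \cite{PP}, we use generic parameters in characteristic two.

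Let $\mathbf k=\mathbb F_2(\lambda_{ijv})$, where the $\lambda_{ijv}$ are indeterminates. For $1\leq j\leq a_i$ put $\theta_{ij}=\sum_v\lambda_{ijv}x_v$, summed over the vertices of color $i$. The ring $\Lambda=\mathbf k[\theta_{ij}]$ restricts isomorphically to each facet, so we regard $\phi|_F$ as an element of $\Lambda$. The $\theta_{ij}$ form a system of parameters \cite[Lemma 6]{Kolins}. Hence $A_P$ has a homogeneous $\Lambda$-basis $\phi_1=1,\phi_2,\ldots,\phi_N$, whose degrees $b_1,\ldots,b_N$ are the members of $H(P)$.

Each vertex $v$ of color $i$ has a column $(\lambda_{ijv})_j$. For a set $\sigma$ of $a_i$ such vertices, let $[\sigma]$ be the determinant of their columns. For a set $\tau$ of $a_i-1$ such vertices, let $\ell_\tau$ be the determinant of their columns together with $(\theta_{ij})_j$. No two of the linear forms $\ell_\tau$ are proportional. If $F_i$ is the set of vertices of color $i$ in a facet $F$, Cramer's rule gives
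\begin{equation}\label{E:cramer}
[F_i]\,x_v|_F=\ell_{F_i-v}\qquad(v\in F_i).
\end{equation}
Let $\K$ be the fraction field of $\Lambda$. On $V=A_P\otimes_\Lambda\K\cong\K^N$ define
\[ \eps(\phi)=\sum_F\frac{\phi|_F}{\prod_i[F_i]\prod_{v\in F}x_v|_F}. \]
The form $\eps(\phi\psi)$ is non-degenerate. Put $G_{ij}=\eps(\phi_i\phi_j)$ and $C=G^{-1}$, so that $\phi_i^*=\sum_jC_{ij}\phi_j$ is the dual basis. Call an index $l$ \emph{active} if $G_{1l}\neq0$.

\begin{lemma}\label{L:support}
If $C_{ij}\neq0$ then $b_i+b_j\leq a$. If $G_{ij}\neq0$ then $b_i+b_j\geq b_l$ for some active $l$.
\end{lemma}

\begin{proof}
The element $\psi=\phi_i^*$ satisfies $\eps(\psi A_P)\subseteq\Lambda$. Testing against $x_F$ shows that $\psi|_F\in\Lambda$. Let $\rho=F-v$ be a ridge shared by $F$ and $F'$, and let $\ell$ be the form in (\ref{E:cramer}). Then $\eps(\psi x_\rho)$ is a non-zero scalar times $(\psi|_F-\psi|_{F'})/\ell$. So the two polynomials agree on $\rho$, and $\psi\in A_P$. Thus $C_{ij}$ is a polynomial. It is homogeneous of degree $a-b_i-b_j$, which proves the first statement. For the second, expand $\phi_i\phi_j$ in the basis and apply $\eps$.
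\end{proof}

Two members $b,c$ with $2b\leq a$ and $2c\leq a$ form a pair. So (M2) gives the following.
\begin{equation}\label{E:pairing}
\text{If $|Y|$ is even and $\det C_Y\neq0$, then $\{b_j:j\in Y\}$ has a pairing.}
\end{equation}

\begin{lemma}\label{L:residue}
Suppose that $N$ is odd and $\eps(1)=0$. Then some $a_i$ is even. If $a=(p,1)$, there is $g\in A_P$ of degree $(1,0)$ with $\eps(g^i)=0$ for $i<p$ and $\eps(g^p)\neq0$.
\end{lemma}

\begin{proof}
Let $\tau=\bigcup\tau_i$ be a set with $a_i-1$ vertices of each color $i$. Multiply $\eps(1)$ by $\prod\ell_{\tau_i}$ and then set these $m$ forms equal to zero. Facets whose vertex sets do not contain $\tau$ contribute zero. All the others contribute the same non-zero value $1/\prod_{v\in\tau}x_v$. So $\tau$ lies in an even number of facets. Summing over $\tau$ shows that $N\prod a_i$ is even.

Let $a=(p,1)$. Some $p$-set $\sigma$ of vertices of color one lies in an odd number of facets. Take $v\in\sigma$ and $g=x_v$. The same residue computation shows that $\theta_{21}\eps(g^i)$ has no poles. For $i<p$ its degree is negative, so it vanishes. The facets containing $\sigma$ contribute
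\[ \ell_{\sigma-v}^{\,p}\Big/\Big([\sigma]\prod_{w\in\sigma}\ell_{\sigma-w}\Big) \]
to $\theta_{21}\eps(g^p)$. No other contribution has the irreducible polynomial $[\sigma]$ in its denominator, so the sum is non-zero.
\end{proof}

\section{Pairing Conditions on the Flag $h$-vector}\label{S:nec}

\subsection{The Case $d\leq7$}

We need one involution that uses both halves of Lemma \ref{L:support}.

\begin{lemma}\label{L:schur}
Let $L$ and $U$ be disjoint index sets. Let $\Omega$ be the set of positions with both indices in $L\cup U$ and at least one in $L$. There is an involution $\pi$ such that $G_{i\pi(i)}\neq0$ when $(i,\pi(i))\in\Omega$, and $C_{i\pi(i)}\neq0$ otherwise.
\end{lemma}

\begin{proof}
Choose $Y_1\subseteq L$ maximal with $G_{Y_1}$ non-singular. The Schur complement $G'$ of $G_{Y_1}$ vanishes on $(L-Y_1)^2$. Choose a maximal non-singular submatrix $M$ of $G'$ with rows $Y_2\subseteq L-Y_1$ and columns $Y_3\subseteq U$. For $Y=Y_1\cup Y_2\cup Y_3$ we have $\det G_Y=\det G_{Y_1}(\det M)^2\neq0$. This value does not depend on the entries of $G$ in $U\times U$. Replacing those entries by zero and using (M2) gives $\pi$ on $Y$.

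Let $Z$ be the complement of $Y$. The Schur complement $G''$ of $G_Y$ is the inverse of $C_Z$. By the maximality of $M$ it vanishes on $\Omega$. Let $\Delta$ agree with $C_Z$ on $\Omega$ and be zero elsewhere. Within $(L\cup U)^2$ the matrix $G''$ is supported on $U\times U$, where $\Delta$ vanishes. Hence $\Delta G''\Delta G''\Delta=0$, and $C_Z-\Delta=C_Z(1-G''\Delta)$ is non-singular. Applying (M2) to it gives $\pi$ on $Z$.
\end{proof}

\begin{prop}\label{P:nec}
If $d\leq7$ and all $a_i$ are odd, then $H(P)$ satisfies the pairing condition.
\end{prop}

\begin{proof}
If $N$ is odd then $G_{11}\neq0$ by Lemma \ref{L:residue}, and we apply (M1) and (\ref{E:pairing}).

Let $N$ be even. It suffices to find a pairing of $H$ in which every pair is served by a spare member. Indeed, the partner of $0$ is spare, and the other pairs form a maximum matching in the graph of pairs on $H^+$. The spare members are the vertices missed by some maximum matching. By the Gallai--Edmonds theorem \cite[Theorem 3.2.1]{LP}, a maximum matching joins each non-spare neighbor of a spare vertex to a spare vertex. So if $b+s\leq a$ with $s$ spare, the pair containing $b$ has a spare member.

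If $G_{11}\neq0$, then (M1) and (M2) give an involution of $\{2,\ldots,N\}$ supported on $C$. Pairing all but one of its fixed points leaves a spare member $s$ with $2s\leq a$. Whenever there is a universal spare member we are done. So assume there is none. Then $G_{11}=0$. For active $l$ the matrix $G_{\{1,l\}}$ is therefore non-singular, and $b_l$ is spare.

Call $\{i,j\}$, where $i=j$ is allowed, \emph{bad} if $b_i+b_j\leq a$, the remainder has size at least two, and no spare member serves $b_i,b_j$. Divide the indices occurring in bad sets into $L$, where $|b_i|\leq2$, and $U$, where $|b_i|\geq3$. As $d\leq7$, all bad sets lie in $\Omega$. Take $\pi$ from Lemma \ref{L:schur}.

Consider an orbit $\{i,j\}$ in $\Omega$, with $j\in L$. Then $b_i+b_j\geq s$ for a spare $s$. We show that also $b_i+b_j\leq a$. Since $i$ occurs in a bad set, $a=b_i+x+y$ with $x,y\geq0$, $x+s\not\leq a$ and $y+s\not\leq a$. Choose coordinates $q$ and $q'$ where these two inequalities fail. Then
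\[ x_q>0,\qquad (b_j)_q>y_q,\qquad y_{q'}>0,\qquad (b_j)_{q'}>x_{q'}. \]
Whether or not $q=q'$, the bound $|b_j|\leq2$ forces $b_j=\mathbf e_q+\mathbf e_{q'}\leq x+y$, where $\mathbf e_q$ denotes a unit vector.

Thus every orbit has sum at most $a$, and none is bad. An unserved orbit would have remainder $\mathbf e_q$, with $s_q=a_q$ for all spare $s$. A non-zero term of $\det G$ would then give $2\sum_j(b_j)_q\geq Na_q$, whereas $\pi$ gives the opposite strict inequality. So every orbit is served.

It remains to pair the fixed points, of which there are an even number. Let $b,c$ be the degrees of two of them. If $b+s\leq a$ or $c+s\leq a$ for a spare $s$, their pair is served. Otherwise each of $2b,2c$ lies above a spare member, so $|b|,|c|\geq2$. Either only one $a_i$ exceeds one, or two of them equal three and $b=c$. In both cases $b$ and $c$ are comparable, so $b+c$ lies above a spare member.
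\end{proof}

\subsection{The Case $a=(p,1)$}

\begin{prop}\label{P:p1nec}
If $P$ has type $(p,1)$, then $H(P)$ splits into a multiset $E$ of white members and \emph{mixed} pairs $(u_i,v_i)$, with $u_i$ white and $v_i$ black, so that one of the following holds.
\begin{enumerate}
\item[(a)] $E$ is a block with threshold $s$, and $s'\leq u_i+v_i\leq p$ for all $i$, where $s'=\min\big(\{s\}\cup\{v_j:u_j+s\leq p\}\big)$.
\item[(b)] $E$ is empty, and $v_j\leq u_i+v_i\leq p$ for all $i$, where $u_j=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The \emph{degrees} of a filtered space are the degrees of a basis adapted to the filtration. Let $V_i$ be spanned by the $\phi_j$ with $(b_j)_1\leq i$, so that $V_iV_j\subseteq V_{i+j}$. The white $\phi_j$ span a subalgebra $W$. Its orthogonal complement is spanned by the $\phi_j^*$ with $j$ black. By Lemma \ref{L:support} it lies in $W$, and hence is an ideal of $W$. Give $W^\perp$ and $\B=W/W^\perp$ the induced filtrations. Their degrees together are the white members of $H(P)$. Let $E$ be the degrees of $\B$.

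The form descends to a non-degenerate form on $\B$. Put $I_i=\B_{p-1-i}^\perp$. Lemma \ref{L:support} gives $I_i\subseteq\B_i$, and clearly $I_i\B_j\subseteq I_{i+j}$. Let $t$ be least with $\eps(V_t)\neq0$. If $\B\neq0$, let $s_0\geq t$ be least with $\eps(\B_{s_0})\neq0$.

\emph{The mixed pairs.} The matrix of the form between an adapted basis of $W^\perp$ and the black $\phi_j$ is invertible. It is supported on degree sums at least $t$, and its inverse on degree sums at most $p$. By (M3) we obtain mixed pairs with sums in $[t,p]$.

Suppose that $t<s_0$, so that some black $\phi_l$ of degree $t$ is active. In $1=\sum G_{1j}\phi_j^*$ the white terms lie in $V_{p-s_0}$. The sum of the black terms therefore lies in $W^\perp\cap V_{p-s_0}$, and it is not orthogonal to $\phi_l$. So some basis vector of $W^\perp$ of degree $u\leq p-s_0$ is not orthogonal to $\phi_l$.

We can arrange that $u$ has a partner at most $t$. If its partner is larger, make $(u,t)$ a pair. The rest can be matched with sums at most $p$ by (M1), and with sums at least $t$ by joining the two former partners. Now use (M3). If $\B=0$, the same argument works with $u=0$ and proves (b).

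The inequalities in (a) now hold for every $s\leq s_0$. They also hold for every $s\leq p/2$, since then $u_i+v_i<s$ implies $u_i+s\leq p$. So it remains to show that $E$ is a block with threshold at most $\max(s_0,p/2)$.

\emph{Cores (i) and (ii).} Let $e_1\leq\cdots\leq e_n$ be the members of $E$. The Gram matrix of an adapted basis of $\B$ is supported on sums at least $s_0$, and its inverse on sums at most $p$. So $s_0\leq e_i+e_{n+1-i}\leq p$.

Suppose that $n$ is even and $s_0>0$. The element $1$ and some basis vector of degree $s_0$ have a non-singular Gram matrix. By (M1), an exchange of partners, and (M3), we find as above that $E$ is a block with core $\{0,s_0\}$.

Suppose that $n$ is even and $s_0=0$. By (M1) and (M3), $E-\{0,s\}$ has a pairing for some $s\leq p/2$. Take the least such $s$. Every pair has sum at least $s$, for otherwise $s$ could be exchanged with one of its members. So $E$ is a block with threshold $s$.

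If $n$ is odd and $E-\{0\}$ has a pairing, we use core (i).

\emph{Core (iii).} Assume that $n$ is odd and $E-\{0\}$ has no pairing. Then $N$ is odd and $\eps(1)=0$. By Lemma \ref{L:residue}, $p$ is even and we have an element $g\in\B_1$ as described there. Also $e_i+e_{n+2-i}>p$ for some $2\leq i\leq(n+1)/2$. Put $\nu=p-e_{n+2-i}<p/2$. Then $\dim\B_\nu\leq i-1\leq\dim I_\nu$, so $I_\nu=\B_\nu$. Thus $E$ has as many members at most $\nu$ as members at least $p-\nu$.

The next step adapts Murai's proof of his condition (7). Let $\mu$ be least such that $q(g)\in I_\mu$ for some non-zero polynomial $q$ of degree at most $\mu$. We may assume that $\deg q=\mu$. To see this, put $w=1+\lambda g$ for a generic $\lambda\in\K$, and replace
\[ \B_i,\quad \eps,\quad g,\quad q(g)\qquad\text{by}\qquad w^{-i}\B_i,\quad \eps(w^{p-1}\,\cdot\,),\quad g/w,\quad q(g)/w^\mu. \]
Then $I_i$ becomes $w^{-i}I_i$. This preserves $E$, $\mu$ and all the stated properties of the filtration and of $g$, and it does not increase $s_0$. If $q(x)=\sum q_jx^j$, the new polynomial has coefficient $\sum q_j(-\lambda)^{\mu-j}\neq0$ in degree $\mu$. Since $1\in I_i$ exactly when $i\geq p-s_0$, we have $\mu\leq p-s_0\leq\nu$.

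For $i\geq\mu$ let $\psi_i=q(g)g^{i-\mu}\in I_i$. Then $\eps(\psi_i\psi_j)$ is zero for $i+j<p$ and non-zero for $i+j=p$. So the span $M$ of $\psi_\mu,\ldots,\psi_{p-\mu}$ is non-degenerate. As $\B_i$ is orthogonal to $\psi_j$ for $j<p-i$, its projection to $M$ lies in the span of the $\psi_j$ with $j\leq i$. The filtration therefore splits along $M\oplus M^\perp$, and $M^\perp$ has degrees $E'=E-\{\mu,\ldots,p-\mu\}$.

The space $M^\perp$ has even dimension and inherits both support properties. So $E'$ has a pairing with sums in $[s_0,p]$. If $\mu=0$, then $s_0=p$ and we have core (iii) with $k=c_0=p$. If $\mu>0$, then $1\in M^\perp$, and the even case shows that $(0,s_0)$ can be taken as one of the pairs.

For $i<\mu$ we have $\eps(g^i\psi_{p-i})\neq0$, so $g^i\notin\B_{i-1}$ and $i\in E'$. Mark one copy of each of $0,\ldots,\mu-1$. In every pairing of $E'$ their partners are at least $p-\nu>p/2$. Suppose a marked member has a partner $c>p-\mu$, and put $j=p-c$. By the choice of $\mu$ we have $\dim\B_j-\dim I_j\geq j+1$. So at least $j+1$ members that are at most $j$ have partners less than $c$, and one of them is unmarked. Exchange its partner with $c$. The unmarked pair still has its sum in $[s_0,p]$, and the partner of the marked member has decreased.

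Repeat until all marked members have partners at most $k=p-\mu$. The pair $(0,s_0)$ is never changed. The marked pairs together with $\mu,\ldots,k$ form a core (iii) with threshold at most $s_0$.
\end{proof}

\section{Constructions}\label{S:con}

\subsection{Adding a Pair}

We work with completely balanced PL balls, whose colors are the labels in $[d]$. A \emph{$t$-ridge} is a ridge with no vertex labeled $t$, and a \emph{$K$-ridge} is a $t$-ridge with $t\in K$. A facet is \emph{$K$-free} if all its $K$-ridges are on the boundary. A set of facets is \emph{$K$-closed} if it is closed under crossing $K$-ridges. If such a set has exactly one boundary $t$-ridge for each $t\in K$, these ridges form a \emph{$K$-cluster}. A subfamily of a cluster is a cluster.

The $s$-ridge and the $t$-ridge of a cluster are the two ends of a path of facets that crosses $s$- and $t$-ridges alternately. They therefore share a face of codimension two. So a cluster is a copy of the union of the $K$-ridges of a simplex. If $1\leq|K|\leq2$, then every $K$-closed set of odd size contains a path of odd size as a component, and hence gives a $K$-cluster.

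Let $\emptyset\neq K\neq[d]$. Gluing two balls along $K$-clusters gives a PL ball. A count of faces shows that its $H^+$ consists of the two old ones together with $K$.

Let $(A,B,R)$ be a partition of $[d]$ with $A,B\neq\emptyset$. Each of the following operations adds $A$ and $B$ to $H$. The first is the basic step of Kolins \cite{Kolins}, also used in \cite{Murai}. The second is a variant of dipole insertion \cite{FGG}.
\begin{itemize}
\item \emph{Attaching.} Glue a simplex $F'$ along an $A$-cluster. Then glue a simplex $F''$ to $F'$ along their $B$-ridges.
\item \emph{Splitting.} Take an $R$-free facet $F$. Replace it by three simplices $F,F',F''$, the first two glued along their $B$-ridges and the last two along their $A$-ridges. The old neighbors across $A$-ridges stay with $F$, and those across $B$-ridges pass to $F''$.
\end{itemize}
In a splitting, the old facet meets the rest of the ball only in its $(A\cup B)$-ridges. The three new simplices form a PL ball with an $(A\cup B)$-cluster. This ball is homeomorphic to the old facet relative to those ridges, so the result is again a PL ball.

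After either operation each old boundary ridge has a \emph{successor}. It is the same ridge if that is still on the boundary, and otherwise the ridge of $F''$ with the same label. All other boundary ridges are $R$-ridges of $F'$ and $F''$.

\begin{lemma}\label{L:transport}
For every $K$-closed set $X$, one of $X$ and $X\cup\{F',F''\}$ is a $K$-closed set $X'$ of the new ball such that an old boundary $K$-ridge belongs to $X$ if and only if its successor belongs to $X'$. In particular, a $K$-cluster survives if $K\cap R=\emptyset$.
\end{lemma}

\begin{proof}
For a splitting, add $F'$ and $F''$ exactly when $F\in X$. For an attachment, add them exactly when $X$ contains a $K$-ridge of the $A$-cluster, in which case it contains all of them.
\end{proof}

Call a ball \emph{odd} or \emph{even} according to its number of facets.

\begin{lemma}\label{L:odd}
If $d\leq7$, any pair can be added to any odd ball by one of the two operations.
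\end{lemma}

\begin{proof}
An odd ball has a $K$-cluster whenever $1\leq|K|\leq2$. If a member of the pair has size at most two, attach along it. Otherwise $|R|\leq1$, so there is an $R$-free facet to split.
\end{proof}

\subsection{Balls with an Even Number of Facets}

In this subsection $d\leq7$ and all $a_i$ are odd. A \emph{diagram} for $H$ distributes the members of $H^+$ among the nodes of a tree, the edges of that tree, and a collection of \emph{loose} pairs. Each node and each edge receives one member. We require that every edge form a pair with each of its two nodes, and that every loose pair be served by a node. Every node is spare, as one sees by taking it as the root.

\begin{lemma}\label{L:diagram}
A candidate of even size that satisfies the pairing condition has a diagram.
\end{lemma}

\begin{proof}
A universal spare member can be used as the only node, so assume there is none. Take the given pairing, and start with the partner of $0$ as a node. As long as an unused pair $(u,s')$ has $u+s\leq a$ for a node $s$, join a new node $s'$ to $s$ by the edge $u$. Suppose that at the end no two nodes form a pair. Then nodes can be paired only with edges, which are fewer. So every spare member is a node, and we have a diagram.

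Otherwise a path in the tree closes up to an odd cycle $c_0,\ldots,c_{2k}$ in which consecutive members form pairs, and the members off the cycle have a pairing. Take a shortest cycle with these two properties. All $c_i$ are spare, so they have size three or four. If $|c_i|=4$, both its neighbors equal $a-c_i$. Then either they are universal (if $k=1$), or we can shorten the cycle by removing a pair. So all $|c_i|=3$. In no coordinate can all the sums $c_i+c_{i+1}$ agree with $a$, since the cycle and the entries of $a$ are odd. In particular $d=7$.

Cutting the cycle at any place gives a path whose members are alternately nodes and edges. We may assume that none of these paths gives a diagram, so that each has an unserved loose pair.

We first show that $a=(1,\ldots,1)$. Lift two consecutive members $c,c'$ to disjoint sets $S,S'$, and let $z$ be the remaining label. Some pair is served by neither. For every lift $(A,B,R)$ of it, both $S$ and $S'$ have one label in each part. Two labels of one color cannot be separated both by $(A,B,R)$ and by $(S,S',\{z\})$, since exchanging them would give a lift without this property. So each color class lies in one of these six sets. If $a_1>1$, then $a_1=3$, and the first coordinates of $c,c'$ are $(1,1)$, $(3,0)$ or $(0,3)$. On an odd cycle only $(1,1)$ is possible. But then every $c_i+c_{i+1}$ agrees with $a$ in the other coordinates, a contradiction.

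So the $c_i$ are $3$-sets. Take a pair $(A,B)$ served by none of $c_0,c_2,\ldots,c_{2k}$. Each of these nodes has one label in each of $A,B,R$. Successive nodes differ in at most one label, and $c_0\cap c_{2k}=\emptyset$. Hence the parts have sizes $2,2,3$ in some order, and for each part some step exchanges two of its labels. Say $|A|=2$, and let the steps for $A$ and $B$ occur at the edges $c_\alpha$ and $c_\beta$. By symmetry assume $\alpha<\beta$.

Cut the cycle between $c_\alpha$ and $c_{\alpha+1}$. Now $c_\alpha$ is a node disjoint from $A$, so we can join a node $B$ to it by an edge $A$. The sets $c_{\beta-1}$ and $c_{\beta+1}$ are also nodes. If all three parts of a partition meet both of them, then two labels of $B$ lie in one part, and so $B$ misses a part. This tree therefore serves every pair.
\end{proof}

\begin{prop}\label{P:even}
A candidate that has a diagram is $H(P)$ for a ball $P$ of type $a$.
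\end{prop}

\begin{proof}
Lift the tree outward from a root, keeping incident sets disjoint. Lift each loose pair so that it is still served. It is enough to realize the lifted candidate, so we work with sets. If a spare set $S$ has $|S|\leq2$, realize $H-\{S\}$ by Lemma \ref{L:odd} and glue on a simplex along an $S$-cluster. So assume that all spare sets have size at least three.

Choose a diagram with as few nodes as possible. A leaf and its edge can be turned into a loose pair, which the neighboring node serves. So if there are several nodes, each leaf has a \emph{private} loose pair that no other node serves. Also, no node $S$ contains another node $S'$. Otherwise we could move to $S'$ all the edges at $S$ that lead away from $S'$, and then remove $S$.

If a member of a loose pair misses a node, its partner is spare. The loose pairs thus fall into three classes.
\begin{itemize}
\item A pair is \emph{late} if a member of size at most two misses a node.
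\item A pair is \emph{ordinary} if it is not late and its remainder $R$ misses a node. If moreover $|R|\geq2$, then both members meet every node.
\item All other pairs are \emph{thin}. A member of such a pair misses a node, and the remainder is a single label lying in every node.
\end{itemize}
Each ordinary pair will be assigned to a node missing its remainder, and each thin pair to a node missing one of its members.

Call an edge \emph{long} if it has size at least three. A long edge joins two $3$-sets $S$ and $S-t+y$, and it equals $[7]-S-y$. Deleting the other edges cuts the tree into \emph{pieces}. Give each ordinary or thin pair to some piece containing a suitable node.

Say that $K$ is \emph{available} in a ball if there is a $K$-closed set of odd size. Availability is preserved by attaching and splitting. It is also preserved when two even balls are glued, since either the odd set or its complement avoids the $K$-ridges of the cluster. It suffices to build, for each piece, an even ball whose $H^+$ consists of its nodes, edges and pairs, and in which every set missing one of its nodes is available. We can then glue these balls along the deleted edges and attach the late pairs.

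An \emph{$S$-cap} of an even ball is a facet glued to an odd ball along an $S$-cluster. Given an $S$-cap, we \emph{visit} $S$ as follows. Remove the cap and add the ordinary pairs assigned to $S$ by Lemma \ref{L:odd}. The $S$-cluster survives, so we can put the cap back. Available sets stay available, by Lemma \ref{L:transport} applied to an odd set not containing the cap. The cap gives an $S^c$-cluster and makes all subsets of $S^c$ available. Finally, attach the thin pairs assigned to $S$ along subfamilies of this cluster. A thin pair never destroys a cluster whose labels miss a node.

To begin a piece, glue two simplices along their $S$-ridges, for a node $S$, and visit $S$. To \emph{cross} a long edge $u$ from $S$ to $S'$, attach $(u,S')$ along part of the $S^c$-cluster and visit $S'$. This deals with every piece that is a path. For other pieces we need to be able to return to $S$.

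\begin{claim}\label{C:detour}
Let $S'=S-t+y$ and $y\in K\subseteq S^c$. Suppose that each ordinary pair assigned to $S'$ has a remainder disjoint from $K$, or has a member of size at most two that does not contain $y$. Then we can cross to $S'$ so that the resulting ball has a $K$-cluster.
\end{claim}

\begin{proof}[Proof of Claim \ref{C:detour}]
Let $X$ be the closed set defining the $S^c$-cluster. Attach $(u,S')$ and remove the cap $F''$. The only boundary $K$-ridges of the $K$-closed set $X\cup\{F'\}$ are two $y$-ridges, one of which belongs to the $S'$-cluster. By Lemma \ref{L:transport}, a set with this property persists when we add a pair whose remainder misses $K$. Attach each of the other pairs along its small member not containing $y$. No $K$-ridge of that cluster lies in our set, so the set is unaffected. Since $S'\cap K=\{y\}$, adding the restored cap to the set gives a $K$-cluster.
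\end{proof}

We call such a crossing a \emph{detour}. Now let $S$ have long edges $u_i$ to nodes $S_i=S-t_i+y_i$, for $1\leq i\leq k$, where $k\geq3$. Call $S_i$ and $S_j$ \emph{twins} if $t_i=t_j$. In what follows, leaves are leaves of the whole tree.

\begin{claim}\label{C:shape}
The $y_i$ are distinct, so $k\leq4$. At most two of the $S_i$ are not leaves, and at most one if $k=4$. No other node of the piece has three long edges. Of two twins, at least one has no second long edge.
\end{claim}

\begin{proof}[Proof of Claim \ref{C:shape}]
The private pair of a leaf $L$ partitions $[7]$ into three parts, each containing one label of $S$. This defines a retraction $\chi_L:[7]\to S$ that maps a node onto $S$ if and only if that node is not $L$. These maps are distinct, and $\chi_L(y_i)=t_i$ if and only if $L\neq S_i$. Let $\chi_i$ be the map of some leaf on the side of $S_i$. If $y_1=y_2$, then $t_1=\chi_3(y_1)=t_2$ and $S_1=S_2$. So the $y_i$ are distinct. Let $z$ be the label outside $S\cup\{y_1,y_2,y_3\}$.

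The maps of the leaves other than $S_1,S_2,S_3$ agree away from $z$. Suppose there were three such leaves, one of them $L$. The common image of $L-z$ omits a label, and both other maps must send $z$ to that label. They would then be equal. So there are at most two such leaves. If $k=4$, the map of a leaf other than the $S_i$ is completely determined, so there is at most one such leaf. This proves the second assertion.

Suppose another node $S'$ of the piece, on the side of $S_1$, has three long edges. Apply the previous paragraph at $S'$, including the neighbor in the direction of $S$. It shows that two long neighbors $L=S'-t+y$ and $L'=S'-t'+y'$ are leaves, and $y\neq y'$. The maps $\chi_L$ and $\chi_{L'}$ agree on $S$, and hence, step by step along the long edges, on $S'$. So they differ at both $y$ and $y'$. This is impossible, as they agree away from $z$.

Finally, suppose that twins $S_1,S_2$ both have a second long edge. Then $S_3$ is a leaf, and $\chi_1,\chi_2,\chi_3$ agree on $S+y_1+y_2$. Let $S_1-t+y$ be the next node after $S_1$. Both $\chi_2$ and $\chi_3$ map it onto $S$, so they agree at $y$, and $y\neq y_3$. The only $3$-subsets of $S+y_1+y_2$ that they map onto $S$ are $S,S_1,S_2$. Hence $y=z$, and $\chi_2(z)=\chi_3(z)$. Likewise $\chi_1(z)=\chi_3(z)$, so $\chi_1=\chi_2$, a contradiction.
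\end{proof}

The piece thus consists of a path through $S$ and some leaves adjacent to $S$. We try to follow the path and reach those leaves by detours with $K=S^c$. Assign an ordinary pair to a node of the path when possible, and otherwise to a leaf where it meets the hypothesis of Claim \ref{C:detour}. If all pairs can be assigned, we are done.

Suppose $(A,B,R)$ cannot be assigned. Then $R$ misses some $S_i$, contains $t_i$, and has size at least two. So $A$ and $B$ meet every node. The failure of the hypothesis forces, up to exchanging $A$ and $B$,
\[ A=\{\alpha,y_i\},\qquad |B|=3,\qquad B\cap S=\{\beta\},\qquad R=\{t_i,q\}, \]
where $S=\{\alpha,\beta,t_i\}$. Let $j\neq i$. Then $t_j\neq\alpha$, because $A$ meets $S_j$. If $t_j=\beta$, then $y_j\in B$. If $t_j=t_i$, then $y_j=q$, since otherwise the pair could be assigned to $S_j$. So the $t_j$ take two values, each at most twice. We now choose a different route and make the assignments afresh.

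\emph{The case $k=3$.} Let $S_1,S_2$ be the twins, where $S_1$ has no second long edge. Follow the path from the end on the side of $S_3$ to $S$. Make a detour to $S_1$ with $K=u_2$, then cross $u_2$ and continue. Assign to $S_1$ only those pairs that cannot go elsewhere in the piece. The ordinary ones have $R\supseteq\{t_1,y_2\}$. If equality holds, $R$ misses $K$. If not, then $|A|+|B|\leq4$. The member containing $y_1$ also meets $S$, so the other member has size at most two. Thus Claim \ref{C:detour} applies.

\emph{The case $k=4$.} Let the twins be $S_1,S_2$ and $S_3,S_4$, where $S_1,S_2,S_3$ are leaves. We build a ball with an $S$-cap that accounts for $S$, $u_1$, $u_2$, and for $S_1$ and $S_2$ with their pairs. After that we visit $S$, make a detour to $S_3$ and cross to $S_4$, as in the previous case.

Again assign to $S_1$ only those pairs that cannot go elsewhere in the piece. An ordinary one has $R\supseteq\{t_1,y_2\}$. Its member containing $t_3$ meets $S_3$ and $S_4$, and so contains $y_3$ and $y_4$. Hence $R=\{t_1,y_2\}$. For a thin one, the member missing $S_1$ contains $\{t_1,y_2\}$.

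Glue two simplices along their $S$-ridges and reserve one as the cap. Attach $(u_1,S_1)$ to the other, and then attach the thin pairs of $S_1$. The last facet added is $\{t_1,y_2\}$-free, so we can add the ordinary pairs of $S_1$ by splitting it repeatedly. All remainders used so far miss $u_2$, so the $u_2$-cluster of the unreserved simplex survives. Glue along it the ball obtained by treating $S_2$ as a piece by itself. The reserved facet is still an $S$-cap, and all sets missing $S_1$ or $S_2$ are available. This completes the construction.
\end{proof}

\subsection{Balls of Type $(p,1)$}

Splitting a facet, and attaching along ridges of a single facet, make sense in a PL ball of any type. One only has to label the vertices of that facet in accordance with their colors.

\begin{prop}\label{P:p1con}
Every candidate that splits as in Proposition \ref{P:p1nec} is $H(P)$ for a ball of type $(p,1)$.
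\end{prop}

\begin{proof}
Let $Q$ be a lift of a vector $r$. A $Q$-free facet can \emph{absorb} any family of pairs whose remainders are at most $r$. To see this, split in decreasing order of the first coordinate of the remainder. After a splitting, $F$ is free for $R\cup(Q\cap A)$ and $F''$ is free for $R\cup(Q\cap B)$. If $Q$ contains the label of color two, so does one of these sets. Hence the next splitting is possible.

In case (b), glue two simplices along a lift of $(v_j,1)$ and absorb the other pairs. In case (a), first realize the core. For (i) use a simplex, and for (ii) use two simplices glued along a lift of $(s,0)$.

For (iii) take vertices $0,\ldots,p$ of color one and an apex of color two. The simplices on these vertices that omit $i$, for $0\leq i<k$, form a shellable ball with $H=\{0,\ldots,k-1\}$. For each $j$ with $k\leq j\leq p$, glue on a new simplex along $c_{j-k}$ of the $k$ boundary ridges that omit $j$ and some $i<k$. These balls play the role of the special constructions in \cite{Kolins,Murai}.

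Each core has a facet that is free for a lift $Q$ of $(p-s,1)$. If $s'=s$, this facet absorbs all the pairs. Otherwise $s'=v_j$ with $u_j\leq p-s$. We first add the white pairs while keeping a $Q$-free facet. For (ii), absorb them in one of the two simplices. For (iii) we have $p-s<p/2$, so each white pair can be lifted with $R\subseteq Q\subseteq R\cup A$, and $F$ stays $Q$-free. Now attach $(u_j,v_j)$ to the $Q$-free facet. The last facet is free for a lift of $(p-s',0)$, and it absorbs the remaining mixed pairs.
\end{proof}

\section{A Summary of the Characterizations}\label{S:sum}

\begin{thm}[Dimension at most six]\label{T:main}
Let $|a|\leq7$ and let all $a_i$ be odd. A candidate is $H(P)$ for a ball $P$ of type $a$ if and only if it satisfies the pairing condition.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{P:nec}. For odd $N$, lift the pairs and add them to a simplex by Lemma \ref{L:odd}. For even $N$, use Lemma \ref{L:diagram} and Proposition \ref{P:even}.
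\end{proof}

\begin{thm}[Types $(p,1)$ and $(p)$, all dimensions]\label{T:p1}
A candidate of type $(p,1)$ is $H(P)$ for a ball if and only if it splits as in Proposition \ref{P:p1nec}. A candidate of type $(p)$ is $H(P)$ for a ball if and only if it is a block.
\end{thm}

\begin{proof}
The first statement combines Propositions \ref{P:p1nec} and \ref{P:p1con}. The cone over a ball of type $(p)$ has type $(p,1)$ and the same multiset, with all members white. So this multiset is a block. Conversely, when all members are white and less than $p$, the construction of Proposition \ref{P:p1con} works without the apex.
\end{proof}

\begin{thm}[All types]\label{T:cone}
The closed convex hull of the flag $h$-vectors of balls of type $a$ is defined by $h_0=1$, $h_a=0$, $h_b\geq0$ and
\[ \sum_{b\in J}(h_b-h_{a-b})\geq0\qquad\text{for every order ideal $J$ of }\{b:0\leq b\leq a\}. \]
\end{thm}

\begin{proof}
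A non-zero term of $\det C$ gives a permutation $\pi$ with $b_{\pi(j)}\leq a-b_j$. This implies the inequalities.

Conversely, for a real vector $h$ these inequalities are Hall's conditions for the existence of weights $w(b,c)\geq0$, supported on $b+c\leq a$, with both marginals equal to $h$. We may take $w$ symmetric. Then
\[ \sum_bh_bt^b=w(0,0)+\sum_{c\neq0}w(0,c)(1+t^c)+\frac12\sum_{b,c\neq0}w(b,c)(t^b+t^c). \]
The first two terms form a convex combination of the polynomials of balls with one or two facets. Repeated splitting realizes $1+n(t^b+t^c)$ for every $n$. So the last term lies in the recession cone of the closed convex hull.
\end{proof}

\begin{thm}[Dimension seven and beyond]\label{T:hard}
For every $d\geq8$, some completely balanced candidate satisfies the pairing condition but is not $H(P)$ for any ball. It is NP-hard to decide whether a given list of subsets of $[d]$ is $H(P)$ for a completely balanced ball, when $d$ is part of the input.
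\end{thm}

\begin{proof}
Let $\Gamma$ be a triangle-free graph with $n\geq2$ vertices. Use its vertices and non-edges as labels, possibly with further unused labels. Let $S_v$ consist of $v$ and the non-edges at $v$, and let $H$ consist of $\emptyset$ and the $S_v$. We show that $H$ comes from a ball if and only if $\Gamma$ has a Hamiltonian path. Given such a path, glue $n+1$ simplices in a row along the sets $S_v$ in its order.

Conversely, let $H=H(P)$. For a set $K$ of labels, join two facets when they share a $K$-ridge. The components of this graph correspond to the faces with label set $K^c$. So their number is the number of members of $H$ disjoint from $K$. It follows that there is exactly one interior $v$-ridge for each vertex $v$, and that these ridges are the edges of a tree on the $n+1$ facets.

For a non-edge $t=vw$, each of the sets $\{t\}$, $\{v,w\}$ and $\{t,v,w\}$ gives $n-1$ components. The three partitions of the facets therefore coincide. The components for $\{t\}$ have at most two facets, so the tree edges $v$ and $w$ do not meet. Thus tree edges that meet are adjacent in $\Gamma$. As $\Gamma$ has no triangle, the tree is a path, and it gives a Hamiltonian path of $\Gamma$.

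If $\Gamma$ consists of two disjoint edges, then
\[ H=\{\emptyset,\ \{1,2,3\},\ \{4,5,6\},\ \{1,4,7\},\ \{2,5,8\}\}. \]
This satisfies the pairing condition and does not come from a ball. The second statement follows because the Hamiltonian path problem is NP-complete for bipartite graphs \cite[Problem GT39]{GJ}.
\end{proof}

The parity assumption in Theorem \ref{T:main} is also needed. Kolins constructed a five-ball with $h$-vector $(1,1,1,1,3,0,0)$. This is a core of the third kind, and it violates the pairing condition. Theorem \ref{T:p1} accounts for all such balls in types $(p)$ and $(p,1)$. For the other types with an even entry, such as $(2,2)$, we have determined the linear inequalities but not the exact set of flag $h$-vectors.

\end{document}
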